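\documentclass[preprint,1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newdefinition{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\ee}{\mathbf e}

\begin{document}
\begin{frontmatter}
\title{Optimal regularity in time for the boundedness of solutions of Duffing equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All solutions of the Duffing equation $\ddot x+\sum_{j=0}^{2n+1}P_j(t)x^j=0$ are shown to be bounded if $P_{2n+1}>0$ and each periodic coefficient $P_j$ lies in the Sobolev space $H^{s_j}$, $s_j=\frac{j-1}n-\frac12$. Every exponent is optimal, from the forcing term to the leading coefficient, and in each degree we determine exactly which Besov spaces guarantee boundedness. For $\ddot x+x^{2n+1}+b(t)x^j=0$ with $b$ a Brownian bridge, almost surely all solutions are bounded if $j\le n+1$, and some solution is unbounded if $n+2\le j\le 2n$.
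\end{abstract}
\end{frontmatter}

\section{Introduction}

The question whether every solution of a periodically forced superlinear oscillator is bounded goes back to Littlewood and Moser. The first positive answer came in 1976 from Morris \cite{Mo}, for $\ddot x+2x^3=P(t)$ with $P$ continuous.

In 1987, Dieckerhoff and Zehnder \cite{DZ} obtained boundedness for
\begin{equation}\label{eq}
\ddot x+\sum_{j=0}^{2n+1}P_j(t)x^j=0,\qquad n\ge1,\quad t\in\T=\mathbb R/\mathbb Z,
\end{equation}
when $P_{2n+1}=1$ and the other coefficients are smooth enough. They asked whether smoothness is really needed.

In the following decade the requirement was lowered to continuity when only $P_0,P_1$ depend on time and the other lower terms are absent (Liu \cite{Liu}), and in general to $C^{5+\varepsilon}$ (Laederich--Levi \cite{LL}) and then $C^2$ (Wang--You \cite{WY}, Yuan \cite{Y98}). Levi \cite{Le} allowed a time-dependent leading term with several derivatives. In the other direction, Levi--You \cite{LY} and Wang \cite{W} found unbounded solutions with a piecewise constant and with a continuous coefficient.In 2017, Yuan \cite{Y17} stated that $P_j\in L^1$ for $j\le n$ and $P_j\in C^\gamma$, $\gamma>1-\frac1n$, for $n<j\le2n$ are enough. That statement needs correction; see Remark \ref{r2}.

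In 2026, Lai \cite{Lai} identified the exponents
\[s_j=\frac{j-1}{n}-\frac12\]
for $P_{2n+1}=1$. Lai proved boundedness when $P_0,P_1\in L^1$, $P_j\in L^{n/(n+1-j)}$ for $2\le j\le1+\frac n2$, and $P_j\in C^{\gamma_j}$ with $\gamma_j>s_j$ (or Lipschitz if $s_j=1$) in the remaining degrees. Lai also showed that for $2\le j\le 2n$ these conditions are sharp among Lebesgue and H\"older classes.

Here we find the optimal condition in all degrees $0\le j\le 2n+1$, and show that the threshold also governs Wiener-typical coefficients. In low degrees the optimal spaces contain distributions, so we first define solutions. For real $P_j\in H^{-1}(\T)$ write $P_j=\widehat P_j(0)+\dot Q_j$ with $Q_j\in L^2(\T)$, and put $\mathcal Q=\sum Q_j(t)x^j$. With the quasi-derivative $y=\dot x+\mathcal Q$ (compare \cite{SS}), \eqref{eq} is the Carath\'eodory system
\[\dot x=y-\mathcal Q,\qquad \dot y=\mathcal Q_x\,(y-\mathcal Q)-\sum\widehat P_j(0)x^j.\]
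A solution is \emph{bounded} if it exists on $\mathbb R$ and $\sup(|x|+|y|)<\infty$. For integrable coefficients this is the usual notion. If $P_0=\widehat P_0(0)+\ddot Q$ is not in $H^{-1}$, which we need only for $n\le2$, then \eqref{eq} stands for the equation satisfied by $z=x+Q$. For $\lambda\ge1$ let
\[[P]_\lambda^2=\sum_{k\ne0}\min\Big\{\frac{k^4}{\lambda^4},\frac{\lambda^2}{k^2}\Big\}|\widehat P(k)|^2 .\]

\begin{theorem}\label{A}
If $P_j\in H^{s_j}(\T)$ for $0\le j\le 2n+1$ and $P_{2n+1}>0$, then every solution of \eqref{eq} is bounded.

The same conclusion holds if $P_j\in H^{-1}(\T)$ for $j\le n+1$, $P_j\in C(\T)$ for $j\ge n+2$, $0<a_-\le P_{2n+1}\le a_+$, and
\begin{equation}\label{crit}
\liminf_{\lambda\to\infty}\sum_{j=0}^{2n+1}\lambda^{s_j}[P_j]_\lambda<\varepsilon_0,
\end{equation}
where $\varepsilon_0>0$ depends only on $n,a_-,a_+$.
\end{theorem}

The other results concern
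\begin{equation}\label{one}
\ddot x+x^{2n+1}+P(t)x^j=0,
\end{equation}
where $P>-1$ is understood if $j=2n+1$.

\begin{theorem}\label{B}
Let $0\le j\le2n+1$. Each of the Besov spaces
\[\text{\rm(a)}\ \ B^{s_j}_{\infty,\infty}(\T),\qquad\qquad \text{\rm(b)}\ \ B^{s_j+1/2}_{1,\infty}(\T)\]
contains a real $P$ for which \eqref{one} has a solution on $[0,\infty)$ whose energy at integer times $t$ grows like $t^{2+2/n}$.
\end{theorem}

\begin{corollary}\label{C}
Let $0\le j\le 2n+1$, $1\le p,q\le\infty$, and $s_j(p)=s_j+\max\{0,\frac1p-\frac12\}$. All solutions of \eqref{one} are bounded for every $P\in B^s_{p,q}(\T)$ if and only if $s>s_j(p)$, or $s=s_j(p)$ and $q<\infty$.
\end{corollary}

\begin{theorem}\label{D}
Let $P=\kappa b$, where $\kappa\neq0$ and $b$ is a Brownian bridge on $[0,1]$, extended periodically. If $j\le n+1$, then almost surely all solutions of \eqref{one} are bounded. If $n+2\le j\le2n$, then almost surely some solution is unbounded.
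\end{theorem}

\begin{rem}
For $\ddot x+a(t)x^{2n+1}=0$ with $a>0$, the condition $a\in H^{3/2}$ suffices and $a\in C^{3/2}$ does not, for every $n$. For $\ddot x+x^3=P(t)$ the threshold is $H^{-3/2}$.

Theorem \ref{A} contains the conditions of Lai listed above, by Sobolev embedding and, for $P_1$, the Riemann--Lebesgue lemma. In the degrees $1+\frac n2\le j\le2n$, sufficiency of $H^{s_j}$ can also be deduced from the Fourier criterion \cite[Theorem 5]{Lai}, and Theorem \ref{B}(a) is essentially \cite[Theorem 3]{Lai} for $1+\frac n2<j\le 2n$. The leading coefficient, the spaces of negative order, sharpness for $j=0,1$, and Theorem \ref{D} go beyond that work. Theorem \ref{D} contrasts with the Baire-generic boundedness in \cite[Theorem 4]{Lai}. We do not characterize individual coefficients: \eqref{crit} is not necessary, as Theorem \ref{D} shows for $j=n+1$ and large $\kappa$.
\end{rem}

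\begin{rem}\label{r2}
Theorem \ref{B}(a) with $j=2n$ gives an unbounded solution with $P\in C^\gamma$ for all $\gamma<\frac32-\frac1n$. So \cite[Theorem 1.1]{Y17} is false as stated, as Lai's examples already imply. In the time-one map of \cite[\S5]{Y17}, an error $\varepsilon_0$ in the action causes an error of order $A^n\varepsilon_0$ in the angle.
\end{rem}

\begin{rem}
We keep the scheme of \cite{Y17}: rescale, smooth, transform. From Lai \cite{Lai} come the frozen action-angle variables, the average over the action in Lemma \ref{avg}, and the geometric sums with quadratic phase in Section \ref{S6}. The nested arcs come from \cite{LY}. The leading coefficient is reached by a further averaging step combined with an $L^4$ estimate, and the distributions by measuring high frequencies in $H^{-1}$. Section \ref{S7} uses an elementary form of Birkhoff's instability mechanism; compare \cite{LC,Ma}.
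\end{rem}

\section{Action-angle variables}\label{S2}

Write $\ee(z)=e^{2\pi iz}$. Until Section \ref{S6}, the constants $C,c>0$ depend only on $n,a_\pm$.

Let $A$ be large and $\lambda=A^n$, so that $A^{j-2n-1}=\lambda^{s_j-3/2}$. Given splittings $Q_j=Q_j^\flat+Q_j^\sharp$ with $Q_j^\flat$ smooth and periodic, put
\begin{equation}\label{scale}
\begin{aligned}
X&=x/A,& Y&=A^{-n-1}\Big(y-\sum Q^\flat_jx^j\Big),\\
U_j&=\lambda^{s_j-3/2}\big(\widehat P_j(0)+\dot Q_j^\flat\big),\qquad& W&=\sum\lambda^{s_j+3/2}Q_j^\sharp X^j .
\end{aligned}
\end{equation}
Then $\dot X=\lambda Y-\lambda^{-1}W$ and $\dot Y=-\lambda\sum U_jX^j+\lambda^{-2}W_X\dot X$. This system has the Hamiltonian
\begin{equation}\label{H}
H=\lambda h(X,Y;U(t))+\lambda^{-1}\mathcal F+\lambda^{-3}\mathcal G,\qquad
h(X,Y;u)=\frac{Y^2}2+\sum_{j=0}^{2n+1}\frac{u_jX^{j+1}}{j+1},
\end{equation}
with $\mathcal F=-YW$ and $\mathcal G=W^2/2$.

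More generally, we consider any Hamiltonian \eqref{H} on $0\le t\le1$ in which $U$ is smooth and $\mathcal F,\mathcal G$ are real polynomials in $X,Y$ of degree at most $4n+2$, with measurable coefficients bounded by $Cm_0(t)$ and $Cm_0(t)^2$ respectively. For \eqref{scale} we take $m_0=\sum\lambda^{s_j+3/2}|Q^\sharp_j|$. Set
\begin{equation}\label{m}
m=|\ddot U|+|\dot U|^2+m_0,\qquad
\varrho=\lambda^{-1}\big(1+\|\dot U\|_\infty+(1+\|\dot U\|_2)\|m\|_2\big).
\end{equation}

Let $\mathcal U=\{u:\ |u_j|\le\delta_0\ (j\le 2n),\ a_-/2\le u_{2n+1}\le2a_+\}$. For $u=(0,\dots,0,a)$, the level curve of $h$ enclosing area $I$ has energy $\mathrm{const}\cdot a^{1/(n+2)}I^{(2n+2)/(n+2)}$. Hence, if $\delta_0$ is small, $h(\cdot\,;u)$ has action-angle variables
\[(X,Y)=\Psi(I,\theta;u),\qquad h\circ\Psi=E(I;u),\qquad (I,\theta,u)\in[\tfrac12,3]\times\T\times\mathcal U,\]
analytic in all arguments, with $E_I,E_{II}\ge c_0>0$. Here $I$ is the enclosed area and $\theta=0$ on the positive $X$-axis. By reversibility, $X$ is even and $Y$ is odd in $\theta$. We fix $L\ge2$ with $c_0L\ge60$.

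The vector field $Z_j=-(D\Psi)^{-1}\partial_{u_j}\Psi$ is divergence free. Its $\theta$-component is odd in $\theta$. Its $I$-component $Z_j^I$ is even, and has mean zero because the enclosed area does not depend on $u$. So $Z_j$ is the Hamiltonian vector field of the odd periodic function $S_j=-\int_0^\theta Z_j^I\,d\theta$. Since $S_j$ has mean zero, $T_j=-E_I^{-1}\int_0^\theta S_j\,d\theta$ is periodic too.

Let $D_r=\{\operatorname{dist}(I,[\frac12,3])<r,\ |\operatorname{Im}\theta|<r\}$. We fix $r>0$ such that $\Psi,E,S,T$ are holomorphic on $D_{5r}$ and bounded there, with their derivatives, uniformly in $u\in\mathcal U$.

\section{Approximation lemma}

\begin{lemma}\label{app}
Assume the hypotheses of the second part of Theorem \ref{A}, with $\varepsilon_0\le1$. Along some sequence $\lambda\to\infty$ there are splittings such that $U(t)\in\mathcal U$ for all $t$, and
\[\|m\|_2\le C\varepsilon_0\lambda^{1/2},\qquad \varrho\le C\lambda^{-1/4},\qquad \|Q_j^\flat\|_\infty=O(\lambda^{1/2}).\]
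\end{lemma}

\begin{proof}
Let $0\le\zeta\le1$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\widehat{Q^\flat_j}(k)=\zeta(k/\lambda)\widehat Q_j(k)$. The last bound follows from the Cauchy--Schwarz inequality. Take $\lambda$ along a sequence on which the sum in \eqref{crit} is less than $\varepsilon_0$. By Parseval's identity,
\[\|\ddot U\|_2+\|m_0\|_2\le C\lambda^{1/2}\sum\lambda^{s_j}[P_j]_\lambda\le C\varepsilon_0\lambda^{1/2}.\]

The smoothing converges uniformly on continuous functions. Thus $U_{2n+1}\to P_{2n+1}$ and $U_j\to0$ for $n+2\le j\le2n$, uniformly. If $j\le n+1$, then $s_j\le\frac12$ and $\|U_j\|_{H^{-1}}=O(\lambda^{-1})$. Cutting the Fourier series at $|k|=\lambda^{1/2}$ gives
\[\|U_j\|_\infty\le C\lambda^{3/4}\|U_j\|_{H^{-1}}+C\lambda^{-3/4}\|\ddot U_j\|_2=O(\lambda^{-1/4}).\]
So $U(t)\in\mathcal U$ for large $\lambda$.

The identity $\int\dot U_j^4=-3\int U_j\dot U_j^2\ddot U_j$ gives $\|\dot U_j\|_4^2\le3\|U_j\|_\infty\|\ddot U_j\|_2$, and the bound on $m$ follows. The bound on $\varrho$ follows from $\|\dot U\|_\infty\le C\|\ddot U\|_1$ and $\|\dot U\|_2^2\le\|m\|_2$.
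\end{proof}

\section{Symplectic transformations}

Consider \eqref{H} with $U(t)\in\mathcal U$ and $\varrho$ small. The substitution $(X,Y)=\Psi(I,\theta;U(t))$ gives
\[H_1=\lambda E(I;U)+\dot U\cdot S+\lambda^{-1}\mathcal F\circ\Psi+\lambda^{-3}\mathcal G\circ\Psi .\]
To remove $\dot U\cdot S$, let
\[\chi=\lambda^{-1}\dot U\cdot T(J,\theta;U),\qquad I=J+\chi_\theta,\qquad\varphi=\theta+\chi_J .\]
Since $\chi=O(\varrho)$, this defines a symplectic map $(J,\varphi)\mapsto(I,\theta)$ on $D_{4r}$. The new Hamiltonian is $H_1+\chi_t$, and $\lambda E_I\chi_\theta+\dot U\cdot S=0$. Expanding in $\chi_\theta$, and then replacing $\theta$ by $\varphi$, we obtain
\begin{equation}\label{H2}
H_2=\lambda E(J;U)+\lambda^{-1}g(J,\varphi,t)+\mathcal R,\qquad g=\ddot U\cdot T+\mathcal F\circ\Psi+\Sigma,
\end{equation}
where
\[\Sigma=\tfrac12E_{II}(\dot U\cdot T_\theta)^2+(\dot U\cdot S_I)(\dot U\cdot T_\theta)+\dot U\cdot(\partial_uT\,\dot U).\]
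Each omitted term, apart from $\lambda^{-3}\mathcal G$, is a term of size $O(m/\lambda)$ times a further factor $O(|\dot U|/\lambda)$. So on $D_{4r}$,
\[|g|\le Cm,\qquad |\mathcal R|\le C\big(\lambda^{-2}|\dot U|m+\lambda^{-3}m^2\big).\]
In particular, the Fourier coefficients of $g$ in $\varphi$ satisfy
\begin{equation}\label{gl}
|\partial_J^\mu g_l(J,t)|\le Cm(t)e^{-8\pi r|l|},\qquad \mu\le2,\quad J\in[\tfrac12,3].
\end{equation}
Both transformations are $1$-periodic in $t$ if $U$ is.

Now fix $I_0\in[1,2]$ and $0\le t_0<t_1\le1$. Define
\begin{gather*}
\Theta(t)=\lambda\int_{t_0}^tE_I(I_0;U)\,dt,\qquad \alpha=\int_{t_0}^{t_1}E_{II}(I_0;U)\,dt,\qquad \rho=\lambda(J-I_0),\\
B_l(t)=\int_{t_0}^tg_l(I_0,t')\,\ee(l\Theta(t'))\,dt',\qquad B(\phi,t)=\sum_{l\ne0}B_l(t)\ee(l\phi),\\
\beta(t)=\sum_{l\neq0}|l|e^{6\pi r|l|}|B_l(t)|.
\end{gather*}
Then $|B_\phi|\le2\pi\beta$ for $|\operatorname{Im}\phi|\le3r$, and $\beta\le C\|m\|_1\le C\varrho\lambda$.

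\begin{proposition}\label{flow}
There are constants $\delta_*,r_1>0$ such that the following holds whenever
\[\delta:=\varrho+\int_{t_0}^{t_1}(\beta+\beta^2)\,dt\le\delta_*.\]
If $|\operatorname{Re}\rho_0|\le L$, $|\operatorname{Im}\rho_0|\le r_1$ and $|\operatorname{Im}\varphi_0|\le r$, then the solution with $(\rho,\varphi)(t_0)=(\rho_0,\varphi_0)$ exists on $[t_0,t_1]$, and
\[\varphi(t_1)=\Theta(t_1)+\phi_1,\quad \phi_1=\varphi_0+\alpha\rho_0+O(\delta),\quad \rho(t_1)=\rho_0-B_\phi(\phi_1,t_1)+O(\delta),\]
with $|\operatorname{Im}\phi_1|\le2r$.
\end{proposition}

\begin{proof}
Put $\varphi=\Theta(t)+\phi$. The Hamiltonian for $(\rho,\phi)$ is $\lambda H_2-\dot\Theta\rho$. Up to a function of $t$, it equals
\[\tfrac12E_{II}(I_0;U)\rho^2+B_t(\phi,t)+O\big(\lambda^{-1}|\rho|^3+\lambda^{-1}m|\rho|+\lambda|\mathcal R|\big).\]
The symplectic change $\rho=\sigma-B_\phi(\phi,t)$, which is the identity at $t_0$, removes $B_t$. It leaves $\frac12E_{II}(I_0;U)\sigma^2+\mathcal E$. On $|\sigma|\le3L$, $|\operatorname{Im}\phi|\le3r$ we have $|\rho|/\lambda\le C\varrho$, so $\mathcal E$ is holomorphic there, and
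\[|\mathcal E|\le C\big(\beta+\beta^2+\lambda^{-1}(1+\beta)^3+\lambda^{-1}m(1+\beta)+\lambda|\mathcal R|\big).\]
By $\beta\le C\varrho\lambda$, \eqref{m} and the Cauchy--Schwarz inequality, the right side has integral at most $C\delta$. Cauchy's estimate gives the same bound for the gradient of $\mathcal E$ on $|\sigma|\le2L$, $|\operatorname{Im}\phi|\le2r$. While the solution stays in this set,
\[\sigma=\rho_0+O(\delta),\qquad \phi=\varphi_0+\rho_0\int_{t_0}^tE_{II}\,dt+O(\delta).\]
For small $r_1$ and $\delta_*$, these estimates prevent it from leaving.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{S5}

In this section $[t_0,t_1]=[0,1]$. We use Moser's twist theorem in the following form \cite[\S32]{SM}. For each $r'>0$ there is $\delta'>0$ with this property. Let $f_1,f_2$ be real analytic, $1$-periodic in $\varphi$, and holomorphic and bounded by $\delta'$ in the complex $r'$-neighbourhood of $[1,2]\times\mathbb R$. If every closed curve winding once around $[1,2]\times\T$ meets its image under $(z,\varphi)\mapsto(z+f_1,\varphi+z+f_2)$, then one such curve is invariant.

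\begin{proposition}\label{curve}
There is $\varepsilon_1>0$ such that, if \eqref{H} is $1$-periodic in $t$, $U(t)\in\mathcal U$, and
\[\varrho+\beta(1)+\|\beta\|_2\le\varepsilon_1\]
for some $I_0\in[1,2]$, then every solution with $|X(0)|+|Y(0)|\le c$ exists on $\mathbb R$ and is bounded.
\end{proposition}

\begin{proof}
Put $z=\alpha\rho+\{\Theta(1)\}$, where the braces denote the fractional part. Since $c_0\le\alpha\le C$, Proposition \ref{flow} shows that the time-one map has the above form, with $r'$ fixed and $f_1,f_2=O(\varepsilon_1)$. The map preserves $\oint\rho\,d\varphi$, because it comes from a Hamiltonian that is periodic in $\varphi$. A curve disjoint from its image would bound with it an annulus of positive area, so the intersection property holds.

We obtain an invariant Jordan curve in the $(X,Y)$-plane, which surrounds a fixed neighbourhood of the origin. Its images under the flow form a continuous periodic family of Jordan curves. By uniqueness, a solution that starts inside never meets them, and therefore stays inside for all time.
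\end{proof}

\begin{lemma}\label{avg}
For each $t\in[0,1]$, $\displaystyle\int_1^2\beta(t)^2\,dI_0\le C\lambda^{-1}\|m\|_2^2$.
\end{lemma}

\begin{proof}
Let $\zeta_1\ge0$ be smooth, supported in $(\frac12,3)$ and equal to $1$ on $[1,2]$. Then $\int\zeta_1|B_l(t)|^2dI_0=\int_0^t\int_0^t\mathcal K(t',t'')\,dt'dt''$, where
\[\mathcal K=\int\zeta_1(I)\,g_l(I,t')\,\overline{g_l(I,t'')}\;\ee\big(l\lambda(t'-t'')\vartheta(I)\big)\,dI,\]
and $\vartheta(I)$ is the mean of $E_I(I;U(\cdot))$ between $t''$ and $t'$. We have $\vartheta'\ge c_0$, and the derivatives of $\vartheta$ are bounded. Two integrations by parts and \eqref{gl} give
\[|\mathcal K|\le Ce^{-16\pi r|l|}m(t')m(t'')(1+\lambda|t'-t''|)^{-2}.\]
By Young's inequality, $\int_1^2|B_l(t)|^2dI_0\le Ce^{-16\pi r|l|}\lambda^{-1}\|m\|_2^2$. Now sum over $l$ by Minkowski's inequality.
\end{proof}

Assume \eqref{crit}. By Lemmas \ref{app} and \ref{avg}, for each large $\lambda$ in the sequence there is $I_0$ with $\beta(1)^2+\|\beta\|_2^2\le C\varepsilon_0^2$. So Proposition \ref{curve} applies if $\varepsilon_0$ is small. For fixed $(x(0),y(0))$, formula \eqref{scale} and the bound on $Q_j^\flat$ give $(X(0),Y(0))\to0$ as $\lambda\to\infty$. Hence the solution is bounded, which proves the second part.

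If $P\in H^s$ with $-1\le s<2$, then $\lambda^s[P]_\lambda\to0$ by dominated convergence. Also $H^{s_j}\subset C(\T)$ for $j\ge n+2$. This proves the first part when $P_0\in H^{-1}$, and so for all $n\ge2$.

For $n=1$ we have $Q\in H^{1/2}$, so $Q\in L^p$ for all $p<\infty$. Functions in $H^1$ multiply $H^{1/2}$. Thus the equation for $z=x+Q$ has the coefficients $P_3$ and
\begin{gather*}
P_2-3P_3Q\in H^{1/2},\qquad P_1-2P_2Q+3P_3Q^2\in H^{-1/2},\\
\widehat P_0(0)-P_1Q+P_2Q^2-P_3Q^3\in H^{-1},
\end{gather*}
and the previous case applies. \qed

\section{Proof of Theorem \ref{B} and Corollary \ref{C}}\label{S6}

Take $a_\pm=1$, $u_*=(0,\dots,0,1)$ and $\omega_1=E_I(1;u_*)$. Write $s=s_j$. Let $\nu=2$ if $j=0$ and $\nu=1$ otherwise, so that $s+\nu\ge\frac12$. Constants now depend only on $n,j$.

\subsection{The coefficient}

Let $F=-YX^j$ if $j\ge1$, and $F=-X^{2n+1}$ if $j=0$. On the orbit $\Psi(1,\cdot\,;u_*)$ we have $Y=\omega_1X'$ and $\omega_1^2X''=-X^{2n+1}$. Along the imaginary $\theta$-axis, $X$ is real and blows up at a finite distance. So no positive power of $X$ is a trigonometric polynomial, and $F$ has infinitely many nonzero Fourier coefficients $F_l$ on this orbit.

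Choose two of them with $l_2\ge4l_1>0$, and let $\Lambda=4l_2/l_1$. Then for every $\omega>0$ there are $l\in\{l_1,l_2\}$ and $k\in\mathbb Z$ with
\begin{equation}\label{res}
2\Lambda^{k-1}\le l\omega\le\Lambda^k/2 .
\end{equation}
Indeed, if $l_1\omega$ lies in a gap $(\Lambda^k/2,2\Lambda^k)$, then $2\Lambda^k<l_2\omega<\Lambda^{k+1}/2$.

Let $\xi\in C_c^\infty((1/\Lambda,1))$ equal $1$ on $[\frac3{2\Lambda},\frac34]$. We shall take $K\ge1$ large, then $\eta>0$ small, then $k_0$ large. For $k\ge k_0$ put $d_k=\eta$ in case (a) and $d_k=\eta\Lambda^{k_0-k}$ in case (b). Let $N_k=\Lambda^kd_k\ge N:=\eta\Lambda^{k_0}$. On $[0,1]$ define
\[q_k(t)=Kd_k^{-1/2}\Lambda^{-k(s+\nu)}\xi(t/d_k)\cos(\pi\Lambda^kt^2/d_k),\qquad Q=\sum_{k\ge k_0}q_k,\]
extend periodically, and set $P=Q^{(\nu)}$. In both cases
\begin{equation}\label{qk}
|q_k^{(\mu)}|\le C_\mu Kd_k^{-1/2}\Lambda^{k(\mu-s-\nu)}\quad(\mu\ge0),\qquad \sum_kN_k^{-1/2}\mathbf 1_{\operatorname{supp}q_k}\le2N^{-1/2}.
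\end{equation}
Estimating finite differences block by block gives $Q\in B^{s+\nu}_{\infty,\infty}$ in case (a) and $Q\in B^{s+\nu+1/2}_{1,\infty}$ in case (b). So $P$ lies in the required space. Moreover $|Q|\le CKN^{-1/2}$, and the same bound holds for $P$ when $j=2n+1$. In that case $P>-1$ for large $k_0$.

\subsection{One period}

Given a large $\omega$, let $\lambda=\omega/\omega_1$, $I_0=1$ and $[t_0,t_1]=[0,\eta]$. Call $k$ \emph{low} if $\Lambda^k\le\omega/2$, and \emph{high} otherwise. Let $Q^\flat$ and $Q^\sharp$ be the sums of the low and high blocks.

For $j\ge1$ use \eqref{scale}. For $j=0$ use $X=(x+Q^\sharp)/A$ and $Y=\dot X/\lambda$, which gives the Hamiltonian
\[\lambda\Big(\frac{Y^2}2+\frac{(X-Q^\sharp/A)^{2n+2}}{2n+2}+\lambda^{s-3/2}\ddot Q^\flat X\Big).\]
In both cases we get \eqref{H} with
\[\mathcal F=vF,\qquad v=\lambda^{s+\nu+1/2}Q^\sharp,\qquad m_0=|v|,\]
and the only nonzero component of $U-u_*$ is the $j$-th one, $\lambda^{s-3/2}(Q^\flat)^{(\nu)}$.

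Since $s\le\frac32$, \eqref{qk} gives $|\dot U|\le CKN^{-1/2}\le1$ and $\|m\|_2\le CK\lambda^{1/2}$. Therefore $\varrho\to0$ as $\omega\to\infty$, and
\[|U-u_*|\le\eta,\qquad \dot\Theta=\omega(1+O(\eta)),\qquad|\ddot\Theta|\le C\omega .\]

\begin{lemma}\label{kick}
For $\eta$ small and $k_0,\omega$ large, $\beta\le CK$ on $[0,\eta]$, and $|B_l(\eta)|\ge cK$ for the index $l$ in \eqref{res}.
\end{lemma}

\begin{proof}
It suffices to consider $l>0$. The term $\Sigma$ contributes $O(\eta e^{-8\pi rl})$ to $B_l$. Each block contributes, through $\ddot U$ or $v$, two integrals $\int a\,\ee(\Phi)\,dt$ over a subinterval of $[d_k/\Lambda,d_k]$, where
\[\Phi=l\Theta\pm\frac{\Lambda^kt^2}{2d_k},\qquad \sup|a|+\operatorname{Var}a\le CKe^{-8\pi rl}\gamma_k\Big(\frac{\Lambda^k}{d_k}\Big)^{1/2}.\]
Here $\gamma_k=(\Lambda^k/\lambda)^{3/2-s}$ for low $k$, and $\gamma_k=(\lambda/\Lambda^k)^{s+\nu+1/2}$ for high $k$.

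Call the integral \emph{resonant} if the sign is minus and $\Lambda^{k-1}/2<l\omega<2\Lambda^k$. For a nonresonant one,
\[|\Phi'|\ge c\max(l\omega,\Lambda^k),\qquad \int|\Phi''|\le C\max(l\omega,\Lambda^k).\]
One integration by parts bounds it by $CKe^{-8\pi rl}N^{-1/2}\gamma_k\min(1,\Lambda^k/\lambda)$. These bounds sum to at most $CKe^{-8\pi rl}N^{-1/2}$.

There are at most two resonant integrals, both with $k$ high. For them $\Phi''=-(\Lambda^k/d_k)(1+O(\eta))$, since $|l\ddot\Theta|\le C\Lambda^k$ and $d_k\le\eta$. Van der Corput's lemma \cite[Ch.~VIII, \S1.2]{St} bounds each by $CKe^{-8\pi rl}$. Hence $\beta\le CK$.

Under \eqref{res} exactly one integral is resonant, and its $\gamma_k$ is at least $c$. Its stationary point $t_*$ has $t_*/d_k$ in $\{\xi=1\}$, at distance at least $c$ from the boundary of that set. With $t=t_*+z(d_k/\Lambda^k)^{1/2}$, the integral becomes
\[\tfrac12K\gamma_k\int\xi(t/d_k)\,F_l(U(t))\,\ee(\Phi)\,dz,\qquad \partial_z^2\Phi=-1+O(\eta).\]
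The region $|z|\ge z_0$ contributes $O(1/z_0)$ to the last integral, by integration by parts. On $|z|\le z_0$ we have $\xi=1$ once $N\ge Cz_0^2$, and $\Phi=\Phi(t_*)-z^2/2+O(\eta z_0^2)$. Since $|\int_{\mathbb R}\ee(-z^2/2)\,dz|=1$, that integral has modulus $|F_l(u_*)|+O(z_0^{-1}+\eta z_0^3)$. Choose $z_0$ large, then $\eta$ small, then $N$ large.
\end{proof}

On $[\eta,1]$ the equation is $\ddot x+x^{2n+1}=0$. Label its orbits by their frequency $\Omega$ and angle $\varphi$; these do not depend on the scaling. At $t=0$ and $t=\eta$ we have $U=u_*$ and $\dot U=0$, so
\[\Omega=\omega+E_{II}(1;u_*)\rho+O(\rho^2/\lambda).\]
The function $G(\varphi)=-E_{II}(1;u_*)B_\phi(\varphi,\eta)$ has mean zero and a Fourier coefficient of modulus at least $cK$. Thus it vanishes somewhere, and $\max G\ge\frac12\int|G|\ge18$ if $K$ is large. Fix such a $K$.

Proposition \ref{flow} applies with $\delta\le C\eta K^2+o(1)$, and $|B_{\phi\phi}|\le CK$. So, for $\eta$ small and all large $\omega$, the lifted time-one map satisfies
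\begin{equation}\label{map}
|\Omega_1-\Omega_0-G(\varphi_0)|\le1,\qquad|\varphi_1-\varphi_0-\Theta(\eta)-(1-\eta)\Omega_1|\le1
\end{equation}
on $|\Omega_0-\omega|\le4$. Here $G$ and $\Theta(\eta)$ depend on $\omega$.

\subsection{Nested arcs}

Call a path an \emph{$\omega$-arc} if it lies in $|\Omega-\omega|\le4$ and its lifted angle ranges over an interval of length at least $1$. Pass to a subarc for which this length is exactly $1$. By \eqref{map}, $\Omega_1$ takes on it a value at most $\omega+5$ and a value at least $\omega+13$. On a smaller subarc, $\Omega_1$ runs from one of these two levels to the other and stays between them. Along it $\varphi_1$ changes by at least $8(1-\eta)-3\ge1$.

So every $\omega$-arc contains a subarc whose image is an $(\omega+9)$-arc. By induction and compactness, some solution exists on $[0,\infty)$ and satisfies $|\Omega(t)-\omega-9t|\le4$ for all $t\in\mathbb N$. The energy is a constant multiple of $\Omega^{2+2/n}$. Theorem \ref{B} is proved. \qed

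\begin{proof}[Proof of Corollary \ref{C}]
If the condition fails, then $B^s_{p,q}\supset B^{s_j(p)}_{p,\infty}$. The latter space contains (a) when $p\ge2$ and (b) when $p\le2$, so Theorem \ref{B} applies.

If the condition holds, then $P\in B^{s_j}_{2,q'}$ for some $q'<\infty$. The dyadic pieces $\Delta_kP$ therefore satisfy $\epsilon_k:=2^{ks_j}\|\Delta_kP\|_2\to0$. For $s_j>-1$,
\[\lambda^{s_j}[P]_\lambda\le C\sum_k\min\{(2^k/\lambda)^{2-s_j},(\lambda/2^k)^{1+s_j}\}\,\epsilon_k\to0,\]
and Theorem \ref{A} applies.

There remains $j=0$, $n\le2$. The equation is then $\ddot z+(z-Q)^{2n+1}+\widehat P(0)=0$, with $Q\in B^{s_{2n}}_{2,q'}$. The coefficient of $z^{2n}$ is handled as above. The lower coefficients are polynomials in $Q$, and lie in $L^2$ if $n=1$ and in $H^{1/2}$ if $n=2$. So \eqref{crit} holds.
\end{proof}

\section{Proof of Theorem \ref{D}}\label{S7}

Constants may now depend on $\kappa$ as well. For a continuous $w$ on $[0,1]$ with $w(0)=0$ and a real $\Theta\in C^1$, put
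\[Z_l(t)=\int_0^t\ee(l\Theta)\,dw,\qquad \|w\|_\Theta=\sup_{l\in\mathbb Z,\ t\le1}\frac{|Z_l(t)|}{1+|l|}\ \ge\|w\|_\infty ,\]
the integral being defined by parts.

\begin{lemma}\label{ball}
For each $\epsilon>0$ there is $p(\epsilon)>0$ such that Brownian motion satisfies $\mathbb P(\|w\|_\Theta\le\epsilon)\ge p(\epsilon)$ for every $\Theta$.
\end{lemma}

\begin{proof}
The real and imaginary parts of $Z_l$ are Brownian motions run with deterministic clocks bounded by $1$. Each stays within $\epsilon(1+|l|)/2$ of zero with probability at least $p_l=\mathbb P(\|w\|_\infty\le\epsilon(1+|l|)/2)$. The Gaussian correlation inequality \cite{Ro} says that a centred Gaussian measure of an intersection of symmetric convex sets is at least the product of their measures. So we may take $p(\epsilon)=\prod_l p_l^2>0$.
\end{proof}

We use \eqref{H} with $I_0=1$, $\mathcal G=0$, $\mathcal F=\kappa\lambda w(t)X^{j+1}/(j+1)$ and $m_0=\lambda|w|$. Let $f_l$ be the Fourier coefficients of $X^{j+1}/(j+1)$ on $\Psi(1,\cdot\,;U(t))$. The contribution of $\mathcal F$ to $B_l(t)$ is
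\begin{equation}\label{parts}
\int_{t_0}^tc_l\,d\big(w\,\ee(l\Theta)-Z_l\big),\qquad c_l=\frac{\kappa f_l}{2\pi il\,E_I(1;U)}.
\end{equation}
Adding a constant to $\Theta$ does not change $\|w\|_\Theta$ or $|B_l|$. If $|\dot U|\le1$, integration by parts in \eqref{parts} gives
\begin{equation}\label{quiet}
\varrho+\sup\beta\le C\big(\|w\|_\Theta+\|\dot U\|_\infty+\|\ddot U\|_\infty+\lambda^{-1}\big).
\end{equation}

\subsection{The degrees $j\le n+1$}

Almost surely $b\in H^s$ for all $s<\frac12$, so Theorem \ref{A} covers $j\le n$. Let $j=n+1$. With independent standard normal variables $g_k,g_k'$,
\[b(t)=\sum_{k\ge1}\frac{g_k\sin2\pi kt+g_k'(1-\cos2\pi kt)}{\sqrt2\,\pi k}.\]
Let $b_N$ be the sum of the first $N$ terms and $w_N=b-b_N$. In the variables $X=x/A$, $Y=\dot X/\lambda$, the Hamiltonian has the form above, with $w=w_N$ and with $U-u_*$ having the single component $\kappa b_N/\lambda$. The phase $\Theta=\Theta_{N,\lambda}$ depends only on $b_N$.

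By \eqref{quiet} and Proposition \ref{curve}, there is a fixed $\epsilon>0$ such that all solutions are bounded on the event
\[\mathcal A=\bigcup_N\{\|w_N\|_{\Theta_{N,\lambda}}\le\epsilon\text{ for infinitely many integers }\lambda\}.\]
Brownian motion is the sum of $w_N$ and an independent process. By Anderson's inequality \cite{An}, adding an independent process to a centred Gaussian one cannot increase the probability of a symmetric convex set. So Lemma \ref{ball} holds for $w_N$, conditionally on $b_N$. Fatou's lemma gives $\mathbb P(\mathcal A\mid b_N)\ge p(\epsilon)$ for every $N$. By L\'evy's zero-one law, $\mathbb P(\mathcal A)=1$.

\subsection{The degrees $n+2\le j\le2n$: good windows}

Now $\frac12<s_j<\frac32$. For a large integer $k$ let $A=k^{1/(n+2)}$, $X=x/A$ and $Y=\dot X/\lambda$. Area $k$ in the $(x,\dot x)$-plane becomes area $1$. The Hamiltonian is $\lambda h(X,Y;V(t))$, where $V-u_*$ has the single component $\kappa\lambda^{s_j-3/2}b(t)$. This tends to zero uniformly as $k\to\infty$.

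Put $\tau=\lambda^{(1-2s_j)/3}$ and $\lambda'=\lambda\tau\ge\lambda^{1/3}$. On a window $t=t_*+\tau t'$, $0\le t'\le1$, the Hamiltonian for the time $t'$ is
\[\lambda'h(X,Y;u)+\kappa w(t')\frac{X^{j+1}}{j+1},\qquad u=V(t_*),\quad w(t')=\frac{b(t_*+\tau t')-b(t_*)}{\sqrt\tau}.\]
This has the form above, with $\lambda'$ in place of $\lambda$, $U\equiv u$ and $\Theta=\lambda'E_I(1;u)t'$.

Let $L_1=L/10$. As in Section \ref{S6}, there is $l_0>0$ with $f_{l_0}(u_*)\ne0$. Put $K=5L_1\omega_1/|\kappa f_{l_0}(u_*)|$. For a small $\eta$, define $\gamma$ by
\[\gamma(0)=0,\qquad\dot\gamma=K\eta^{-1}\cos(2\pi l_0\Theta)\,\mathbf 1_{[1/3,\,1/3+\eta]}.\]
Call the window \emph{good} if $\|w-\gamma\|_\Theta\le\epsilon$, or if $u\notin\mathcal U$. The second alternative does not occur for large $k$.

Uniformly in $l$ and $\frac13\le t'\le\frac13+\eta$,
\[\int_{1/3}^{t'}\ee(l\Theta)\,d\gamma=\frac K{2\eta}\Big(t'-\frac13\Big)\mathbf 1_{\{l=\pm l_0\}}+O\Big(\frac K{\eta\lambda'}\Big).\]
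We apply \eqref{parts} and Proposition \ref{flow} separately on three subintervals. On $[0,\frac13]$ and $[\frac13+\eta,1]$ we have $\delta+\sup\beta\le C\epsilon+o(1)$. On $[\frac13,\frac13+\eta]$ we have $\delta\le C(\epsilon+\eta)+o(1)$. So we can fix $\eta$ and $\epsilon$ such that, in every good window with $k$ large, the following hold on $|\rho|\le L$, with errors as small as we wish.
\begin{itemize}
\item[(i)] Over each of the two outer intervals, $\rho$ is unchanged and $\varphi$ increases by $\mathrm{const}+\alpha\rho$, where $\alpha L_1\ge2$. By Brouwer's theorem, the image of $|\rho|\le L$ contains $|\rho|\le L/2$.
\item[(ii)] Over the middle interval, $\rho$ changes by a sinusoidal function of $\varphi$ with amplitude $5L_1$.
\end{itemize}

Consider the $\lfloor1/(2\tau)\rfloor$ consecutive windows in $[0,\frac12]$. On this interval the law of $b$ is absolutely continuous with respect to that of Brownian motion, so for almost sure statements we may replace $b$ by the latter. By Lemma \ref{ball} and the Cameron--Martin formula for symmetric sets, each window is good, given the past, with probability at least
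\[p'=e^{-K^2/(2\eta)}p(\epsilon)>0.\]
The probability that none is good is at most $(1-p')^{\lfloor1/(2\tau)\rfloor}$, which is summable in $k$. Hence, almost surely, \emph{every large $k$ has a good window}. Fix such a path $b$.

\subsection{An unbounded solution}

Let $(I,\theta)$ be the action-angle variables of $h(\cdot\,;u_*)$. Call $D=\{I\le\psi(\theta)\}$ \emph{admissible} if $\psi$ is positive, $1$-periodic, upper semicontinuous and left-continuous, and $\sup\psi\le1.1\inf\psi$. This does not depend on the scaling. Let $\Gamma(D)$ be the graph of $\psi$.

An upper semicontinuous, left-continuous function cannot increase past a value without taking it. So any continuous function of $(I,\theta)\in\mathbb R_+\times\T$ that increases in $I$ takes an interval of values on $\Gamma(D)$.

\emph{One step.} Let $D$ be admissible with unscaled area in $[k,k+1)$, so that $0.9\le\psi\le1.2$ in scaled variables. Let $f=(f^I,f^\theta)$ be the lifted flow map over a time interval of length $M'/\lambda$, where $M\le M'\le3M$ and $M$ is a large constant. As $k\to\infty$, $f$ is $C^1$-close on $\{I\le3\}$ to the unperturbed flow $(I,\theta)\mapsto(I,\theta+M'E_I(I;u_*))$. In particular, $\partial_If^\theta>0$ for $\frac12\le I\le3$. Define
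\[\Pi(\theta')=\min\{\theta: f^\theta(\psi(\theta),\theta)\ge\theta'\},\qquad \psi_1(\theta')=f^I\big(\psi(\Pi(\theta')),\Pi(\theta')\big).\]
The function $\theta\mapsto f^\theta(\psi(\theta),\theta)$ is upper semicontinuous and left-continuous, so the minimum exists and equality holds there. The map $\Pi$ is increasing and left-continuous, and $\Pi(\theta'+1)=\Pi(\theta')+1$. Thus $\psi_1$ is left-continuous, and $\theta'-\Pi(\theta')$ has oscillation at most $1$. Since
\[\theta'-\Pi(\theta')=M'E_I(\psi_1(\theta');u_*)+o(1),\]
the oscillation of $\psi_1$ is at most $C/M$.

Suppose $(I,\theta)\in D$, $I\ge\frac12$, is mapped to $(I',\theta')$. Then $\theta'\le f^\theta(\psi(\theta),\theta)$, so $\theta\ge\Pi(\theta')$. By area preservation, the angle of $f^{-1}(I',\theta')$ decreases strictly with $I'$. Hence $I'\le\psi_1(\theta')$, and this is clear also when $I<\frac12$. So $\psi_1$ is the upper envelope of the compact set $f(D)$, and is upper semicontinuous.

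We have shown that $D_1=\{I\le\psi_1\}$ is admissible, and
\begin{equation}\label{nest}
f(D)\subset D_1,\qquad \overline{\Gamma(D_1)}\subset f\big(\overline{\Gamma(D)}\big).
\end{equation}
Under repeated steps the area does not decrease. A composition of the maps $\Pi$ is again increasing and commutes with unit translation. Therefore:
\begin{itemize}
\item[(iii)] For two orbits ending on the current graph, the increments of $\theta$ between two step times differ by at most $1$.
\end{itemize}

\emph{The area reaches $k+1$.} Suppose it stays below $k+1$. Choose the steps so that the times $t'=0,\frac13,\frac13+\eta,1$ of a good window for $k$, in a later period, are step times. This is possible because $\lambda'\to\infty$. The variables $(J,\varphi)$ of this window are $C^1$-close to $(I,\theta)$. In particular, $\rho=\lambda'(J-1)$ increases with $I$.

At the end of either outer interval, the graph cannot contain two points with $|\rho|\le L/2$ whose values of $\rho$ differ by $L_1$. By (i), their angle increments would differ by more than $3/2$, contrary to (iii).

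At $t'=\frac13$ the scaled area is at least $1$, so $\rho\ge0$ somewhere on the graph. Since $\rho$ takes an interval of values there, $\rho\ge-L_1$ on the whole graph. Thus $D$ contains the circle $\rho=-L_1$. By (ii), (i) and \eqref{nest}, at $t'=1$ the set $D$, and hence its graph, contains a point with $\rho\ge3L_1$. As before, $\rho\ge2L_1$ on the whole graph. The unscaled area is then at least $k(1+2L_1/\lambda')>k+1$, a contradiction.

\emph{Conclusion.} Start at $t=0$ with the region bounded by a large unperturbed orbit, and take steps as above, renewing $k$ whenever the integer part of the area changes. This gives admissible sets whose areas tend to infinity. By \eqref{nest}, the preimages at $t=0$ of their closed graphs form a decreasing sequence of nonempty compact sets. The solution through a common point lies on each of these closed graphs at the corresponding time. It is therefore unbounded, and Theorem \ref{D} is proved. \qed

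\end{document}
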